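\documentclass[reqno]{amsart}
\usepackage[a4paper, left=3cm, textwidth=15cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[A short proof of rigidity for $\ep$-harmonic maps]
{A short proof of rigidity for $\ep$-harmonic maps between two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"orter, Lamm and Micallef proved that, for small $\ep$, an $\ep$-harmonic map
$S^2\to S^2$ is an isometry if it has degree $\pm1$ and its $\ep$-energy stays below
$12\pi$, and is constant if it has degree zero and its $\ep$-energy stays below $8\pi$.
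We give a short proof of both results, in which only the Dirichlet energy has to satisfy
these bounds. The proof rests on three integral identities and one rescaling argument.
It uses no small energy regularity, no energy identity and no analysis of the Jacobi
operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^2\subset\R^3$ be the unit sphere. Harmonic maps $u\colon S^2\to S^2$ are the
critical points of the Dirichlet energy
\[
  E(u):=\frac12\int_{S^2}|\nabla u|^2\,dA .
\]
This energy is conformally invariant, and the harmonic maps of degree one form the
non-compact M\"obius group. Sacks and Uhlenbeck \cite{SU} restored compactness by
passing to their $\alpha$-energy. Lamm, Malchiodi and Micallef \cite{LMM1,LMM2}
discovered that most of the M\"obius group does not survive this perturbation: for
$\alpha$ close to $1$, the only critical points of degree one and low energy are
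the rotations.

We are concerned with the fourth order perturbation
\[
  E_\ep(u):=\frac12\int_{S^2}\big(|\nabla u|^2+\ep|\Delta u|^2\big)\,dA,\qquad \ep>0,
\]
introduced by Lamm \cite{Lamm}. Its critical points $u\in W^{2,2}(S^2,S^2)$ are called
$\ep$-harmonic maps. They are characterised by
\begin{equation}\label{EL}
  \int_{S^2}\big(\langle\nabla u,\nabla\ph\rangle
  +\ep\langle\Delta u,\Delta\ph\rangle\big)\,dA=0
  \qquad\text{for all }\ph\in W^{2,2}(S^2,\R^3)\text{ with }\ph\perp u .
\end{equation}
We prove the following two theorems.

\begin{thm}\label{thm zero}
Given $\mu>0$, there is $\bar\ep>0$ such that, for $0<\ep\leqslant\bar\ep$, every
$\ep$-harmonic map $u\colon S^2\to S^2$ of degree zero with $E(u)\leqslant8\pi-\mu$
is constant.
\end{thm}

\begin{thm}\label{thm one}
Given $\mu>0$, there is $\bar\ep>0$ such that, for $0<\ep\leqslant\bar\ep$, every
$\ep$-harmonic map $u\colon S^2\to S^2$ of degree $\pm1$ with $E(u)\leqslant12\pi-\mu$
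has the form $u(x)=Rx$ for some $R\in O(3)$.
\end{thm}

With $E_\ep(u)$ in place of $E(u)$, these are the main results of H\"orter, Lamm and
Micallef \cite[Theorems 1.1 and 1.2]{HLM}. Since $E\leqslant E_\ep$, the statements
above contain theirs. The proof in \cite{HLM} starts from the energy identity of
\cite{Lamm} and the degree splitting of Duzaar and Kuwert \cite{DK}. It continues with
weighted third order estimates for the distance to a M\"obius transformation, an optimal
choice of that transformation, and the spectral decomposition of the Jacobi operator.
Gianocca \cite{Gi} has since obtained a similar rigidity theorem for the
Ginzburg--Landau energy, and Roberts \cite{Ro} has described low energy $\ep$-harmonic
maps on surfaces of positive genus.

Our proof goes as follows. Varying $u$ along the M\"obius group shows that the measure
$|\Delta u|^2dA$ has its centre of mass at the origin (section \ref{sec Moebius}).
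Testing \eqref{EL} with the tension field bounds $u$ in $W^{3,2}$ in terms of
$\max|\nabla u|$, uniformly in $\ep$ (section \ref{sec tension}). We can therefore blow
up wherever $|\nabla u|$ is comparable to its maximum. If this maximum is large, the
centre of mass condition produces two such points far apart, and two bubbles cost too
much energy. In degree one it follows that $u$ is $C^1$-close to a rotation (section
\ref{sec close}). In section \ref{sec one} we use the centre of mass condition once
more, to improve the Poincar\'e inequality for the Jacobian of $u$. The Bochner formula
then forces $u$ to be a rotation. Degree zero takes only a few more lines
(section \ref{sec zero}).

Several of the ideas are not new. The centre of mass condition is contained in
\cite[Lemma 3.1]{HLM}, and the Bochner formula is used for maps of small energy in
\cite[Lemma 6.1]{HLM}. The closest argument is that of Gao and Zhu
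\cite[Section 5]{GZ} for $\alpha$-harmonic diffeomorphisms. They also use a balancing
identity to exclude a single bubble, to identify the limit and to obtain local rigidity.
Their compactness step relies on an energy identity, and their last step on a
linearisation at the limit. Here these are replaced by Lemma \ref{lem tension} together
with a count of holomorphic and antiholomorphic energy, and by the explicit inequality in
Proposition \ref{prop pinch}. The splitting of the energy is classical, and was applied
to bubbling by Topping \cite{To}. That balancing improves functional inequalities on the
sphere is an idea going back to Aubin \cite{Au}.

Apart from linear elliptic theory and Sobolev embeddings, we quote three facts.
\begin{itemize}
\item[(A)] Every $\ep$-harmonic map is smooth \cite{Lamm}.
\item[(B)] A harmonic map $\R^2\to S^2$ of finite energy extends, via stereographic
projection, to a smooth harmonic map $S^2\to S^2$ \cite[Theorem 3.6]{SU}.
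\item[(C)] In a stereographic coordinate $\xi$, a harmonic map $S^2\to S^2$ is a
rational function of $\xi$ or of $\bar\xi$ \cite[(11.5)]{EL}.
\end{itemize}
Unless indicated otherwise, integrals are taken over $S^2$ with respect to $dA$, and
$\|\cdot\|$ is the norm of $L^2(S^2)$.

\section{The action of the M\"obius group}\label{sec Moebius}

We call a map $u\in W^{2,2}(S^2,S^2)$ \emph{balanced} if
\begin{equation}\label{balance}
  \int x\,|\Delta u|^2=0\in\R^3 .
\end{equation}
This property is preserved by rotations of the domain and of the target.

\begin{lemma}\label{lem balance}
Every $\ep$-harmonic map is balanced.
\end{lemma}

\begin{proof}
Let $g$ be the round metric and let $\phi_t$ be the flow of $\nabla x_j$. Since
$\nabla^2x_j=-x_jg$, we have $\phi_t^*g=\kappa_tg$ with $\kappa_t=1-2tx_j+O(t^2)$.
Hence $E(u\circ\phi_t)=E(u)$ and
$\Delta(u\circ\phi_t)=\kappa_t\,(\Delta u)\circ\phi_t$. A change of variables gives
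\[
  E_\ep(u\circ\phi_t)=E(u)+\frac\ep2\int(\kappa_t\circ\phi_t^{-1})\,|\Delta u|^2 .
\]
The derivative at $t=0$ is $-\ep\int x_j|\Delta u|^2$, and it vanishes because $u$ is
critical.
\end{proof}

\begin{lemma}\label{lem Moebius}
A balanced M\"obius transformation is a rotation.
\end{lemma}

\begin{proof}
By the singular value decomposition in $SL(2,\mathbb C)$ we may assume, after rotating
domain and target, that $u(\xi)=\lambda\xi$ with $\lambda>0$. As $u$ is harmonic,
\[
  |\Delta u|=|\nabla u|^2=\frac{2\lambda^2(1+|\xi|^2)^2}{(1+\lambda^2|\xi|^2)^2}.
\]
If $\lambda\neq1$, this is a strictly monotone function of
$x_3=\frac{|\xi|^2-1}{|\xi|^2+1}$, and so $\int x_3|\Delta u|^2\neq0$.
\end{proof}

\section{Estimates for the tension field}\label{sec tension}

Let $u\colon S^2\to S^2$ be smooth. We write $u_i$ and $u_{ij}$ for the components of
the gradient and the Hessian of the $\R^3$-valued function $u$ in an oriented
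orthonormal frame, and $(\cdot)^T$ for the orthogonal projection onto $u^\perp$. Set
\[
  \rho:=|\nabla u|^2,\qquad L:=\max|\nabla u|,\qquad
  J:=\langle u,u_1\times u_2\rangle,\qquad h_{ij}:=(u_{ij})^T,\qquad
  \tau:=(\Delta u)^T .
\]
Thus $\tau$ is the tension field, $2|J|\leqslant\rho$ and $\int J=4\pi\deg u$.
Differentiating $|u|^2=1$ twice gives $u_{ij}=h_{ij}-\langle u_i,u_j\rangle u$. The
matrix $(\langle u_i,u_j\rangle)$ has trace $\rho$ and determinant $J^2$, and therefore
\begin{equation}\label{split}
  \Delta u=\tau-\rho u,\qquad |\Delta u|^2=|\tau|^2+\rho^2,\qquad
  |\nabla^2u|^2=|h|^2+\rho^2-2J^2 .
\end{equation}
From $\nabla_i\rho=2\sum_j\langle h_{ij},u_j\rangle$ and
$\nabla_iJ=\langle u,h_{i1}\times u_2+u_1\times h_{i2}\rangle$ we get
\begin{equation}\label{Kato}
  |\nabla\rho|\leqslant2L|h|,\qquad|\nabla J|\leqslant L|h| .
\end{equation}
The Bochner formula for functions on $S^2$ reads
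$\|\nabla^2u\|^2+\|\nabla u\|^2=\|\Delta u\|^2$. It shows that
$\|h\|\leqslant\|\Delta u\|$, and by \eqref{split} it can be rewritten as
\begin{equation}\label{Bochner}
  \|h\|^2+\int\rho=\|\tau\|^2+2\int J^2 .
\end{equation}

\begin{lemma}\label{lem tension}
For every $\ep>0$, every $\ep$-harmonic map $u$ satisfies
\begin{gather}
  \|\tau\|\leqslant4\ep L^2\|h\|,\label{tau est}\\
  \|\Delta u\|\leqslant5L\|\nabla u\|,\qquad
  \|\nabla\Delta u\|\leqslant25L^2\|\nabla u\| .\label{W32 est}
\end{gather}
\end{lemma}

\begin{proof}
We take $\ph=\tau$ in \eqref{EL}. We have
$\int\langle\nabla u,\nabla\tau\rangle=-\|\tau\|^2$ and, since $\tau\perp u$,
\[
  \int\langle\Delta u,\Delta\tau\rangle
  =-\|\nabla\tau\|^2-\int\langle\Delta(\rho u),\tau\rangle
  =-\|\nabla\tau\|^2-\int\big(\rho|\tau|^2+2\langle du(\nabla\rho),\tau\rangle\big).
\]
Together with \eqref{Kato} this gives
\[
  \|\tau\|^2+\ep\|\nabla\tau\|^2+\ep\int\rho|\tau|^2
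  =-2\ep\int\langle du(\nabla\rho),\tau\rangle
  \leqslant4\ep L^2\|h\|\,\|\tau\| .
\]
Keeping the first term on the left, we obtain \eqref{tau est}. Keeping the second, we
obtain $\|\nabla\tau\|\leqslant2L\|\Delta u\|$, because $\|h\|$ and $\|\tau\|$ are at
most $\|\Delta u\|$. By \eqref{split} and \eqref{Kato},
\[
  \|\nabla\Delta u\|\leqslant\|\nabla\tau\|+\|\nabla\rho\|+L\|\rho\|
  \leqslant5L\|\Delta u\| .
\]
Now \eqref{W32 est} follows from
$\|\Delta u\|^2\leqslant\|\nabla u\|\,\|\nabla\Delta u\|$.
\end{proof}

\section{Closeness to a rotation}\label{sec close}

In this section we study $\ep$-harmonic maps which, for some fixed $\mu>0$, satisfy
\begin{equation}\label{low}
  d:=\deg u\in\{0,1\},\qquad E(u)\leqslant4\pi(2+d)-\mu .
\end{equation}
The holomorphic and antiholomorphic energy densities
$e_\pm(u):=\frac14(\rho\pm2J)$ are non-negative, and $e_\pm\,dA$ is invariant under
orientation preserving conformal changes of the domain. Since
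$\int e_\pm(u)=\frac12E(u)\pm2\pi d$, assumption \eqref{low} implies
\begin{equation}\label{budget}
  \int e_-(u)\leqslant4\pi-\frac\mu2,\qquad\int e_+(u)\leqslant8\pi-\frac\mu2 .
\end{equation}
This leaves room for at most one bubble. The next lemma extracts bubbles. Its first
assertion corresponds to \cite[Lemma 3.1]{Lamm}, but we do not use that result. For a
sequence $(u_k)$ we write $\rho_k,L_k,\tau_k$ for the quantities defined in section
\ref{sec tension}.

\begin{lemma}\label{lem bubble}
Let $u_k$ be $\ep_k$-harmonic maps with $\sup_kE(u_k)<\infty$ and $L_k\to\infty$.
Suppose that $|\nabla u_k(p_k)|\geqslant cL_k$ for some $p_k\in S^2$ and $c>0$, and let
$D_k$ be the open geodesic disc of radius $\pi/4$ around $p_k$. Then, along a
subsequence and for one choice of sign,
\[
  \ep_kL_k^2\to0,\qquad
  \liminf_{k\to\infty}L_k^{-2}\int_{D_k}\rho_k^2>0,\qquad
  \liminf_{k\to\infty}\int_{D_k}e_\pm(u_k)\geqslant4\pi .
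\]
\end{lemma}

\begin{proof}
Choose oriented stereographic coordinates $y\in\R^2$ centred at $p_k$, scaled so that
\[
  g=(L_kw_k)^{-2}|dy|^2,\qquad w_k:=1+\frac{|y|^2}{4L_k^2}.
\]
Let $v_k\colon\R^2\to S^2$ be the map $u_k$ in these coordinates. With Euclidean
derivatives on $\R^2$, we have $|\nabla v_k(0)|\geqslant c$ and, by \eqref{W32 est},
\[
  \int_{\R^2}\big(|\nabla v_k|^2+w_k^2|\Delta v_k|^2+|\nabla(w_k^2\Delta v_k)|^2\big)dy
  =\|\nabla u_k\|^2+\frac{\|\Delta u_k\|^2}{L_k^2}
   +\frac{\|\nabla\Delta u_k\|^2}{L_k^4}\leqslant C .
\]
As $w_k\to1$ smoothly on compact sets, $(v_k)$ is bounded in $W^{3,2}_{loc}(\R^2)$.
A subsequence converges in $C^1_{loc}$ and in $W^{2,2}_{loc}$ to a map
$v\in W^{3,2}_{loc}(\R^2,S^2)$ with $\nabla v(0)\neq0$ and
$\nabla v,\Delta v\in L^2(\R^2)$. The Fourier transform shows that also
$\nabla^2v\in L^2(\R^2)$. We may assume that
$\ep_kL_k^2/(1+\ep_kL_k^2)\to s\in[0,1]$.

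Let $\ph\in W^{2,2}(\R^2,\R^3)$ have compact support and satisfy $\ph\perp v$. Then
$\ph_k:=\ph-\langle\ph,v_k\rangle v_k$ tends to $\ph$ in $W^{2,2}$, and \eqref{EL}
becomes
\[
  \int_{\R^2}\big(\langle\nabla v_k,\nabla\ph_k\rangle
  +\ep_kL_k^2w_k^2\langle\Delta v_k,\Delta\ph_k\rangle\big)dy=0 .
\]
Dividing by $1+\ep_kL_k^2$ and passing to the limit, we get
\begin{equation}\label{limit eq}
  (1-s)\int_{\R^2}\langle\nabla v,\nabla\ph\rangle\,dy
  +s\int_{\R^2}\langle\Delta v,\Delta\ph\rangle\,dy=0 .
\end{equation}
A Pohozaev argument now shows that $s=0$. Take $\ph=X^j\p_jv$, where $X=\eta(y/r)\,y$
and $\eta\in C_c^\infty(\R^2)$ equals $1$ near the origin. After an integration by parts
the two integrals in \eqref{limit eq} are
\begin{gather*}
  \int_{\R^2}\Big(\p_iX^j\langle\p_iv,\p_jv\rangle
     -\tfrac12(\Div X)|\nabla v|^2\Big)dy,\\
  \int_{\R^2}\Big(\langle\Delta v,\,2\p_iX^j\,\p_i\p_jv+\Delta X^j\,\p_jv\rangle
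     -\tfrac12(\Div X)|\Delta v|^2\Big)dy .
\end{gather*}
As $r\to\infty$, we have $\p_iX^j\to\delta_{ij}$ pointwise and boundedly, while
$|\Delta X|\leqslant C/r$. So the first integral tends to $0$, and the second tends to
$\int_{\R^2}|\Delta v|^2dy\geqslant\int_{\R^2}|\nabla v|^4dy>0$. Thus $s=0$, which means
that $\ep_kL_k^2\to0$.

By \eqref{limit eq}, $v$ is a non-constant harmonic map of finite energy. By (B) and (C)
it is holomorphic or antiholomorphic of non-zero degree, and so
$\int_{\R^2}e_\pm(v)\,dy\geqslant4\pi$ for one choice of sign. Any fixed ball
$B_r\subset\R^2$ lies in $D_k$ for large $k$, and then
\[
  L_k^{-2}\int_{D_k}\rho_k^2\geqslant\int_{B_r}|\nabla v_k|^4dy,\qquad
  \int_{D_k}e_\pm(u_k)\geqslant\int_{B_r}e_\pm(v_k)\,dy .
\]
Letting first $k\to\infty$ and then $r\to\infty$ proves the remaining two assertions.
\end{proof}

\begin{prop}\label{prop gradient}
There is a constant $C(\mu)$ such that, for every $\ep>0$, every $\ep$-harmonic map
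satisfying \eqref{low} has $\max|\nabla u|\leqslant C(\mu)$.
\end{prop}

\begin{proof}
Otherwise there are $\ep_k$-harmonic maps $u_k$ satisfying \eqref{low} with
$L_k\to\infty$. After rotating the domain, $|\nabla u_k|$ attains its maximum at the
north pole. We apply Lemma \ref{lem bubble} there and call the corresponding disc $D$.
Let $S_\pm:=\{\pm x_3\geqslant0\}$. Since $u_k$ is balanced and $x_3\geqslant\frac12$ on
$D$, there is $c>0$ such that, for large $k$,
\[
  \int_{S_-}|\Delta u_k|^2\geqslant-\int_{S_-}x_3|\Delta u_k|^2
  =\int_{S_+}x_3|\Delta u_k|^2\geqslant\frac12\int_D\rho_k^2\geqslant cL_k^2 .
\]
On the other hand $\ep_kL_k^2\to0$, so Lemma \ref{lem tension} gives
$\|\tau_k\|\leqslant4\ep_kL_k^2\|\Delta u_k\|=o(L_k)$. As $\int\rho_k\leqslant24\pi$, it
follows that
\[
  cL_k^2\leqslant\|\tau_k\|^2+\int_{S_-}\rho_k^2
  \leqslant o(L_k^2)+24\pi\max_{S_-}\rho_k .
\]
We can therefore apply Lemma \ref{lem bubble} a second time, at points of $S_-$. The
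resulting discs $D_k$ are disjoint from $D$. In the limit, each of $D$ and $D_k$ carries
at least $4\pi$ of $e_+$ or at least $4\pi$ of $e_-$. This contradicts \eqref{budget}.
\end{proof}

\begin{prop}\label{prop close}
Let $\ep_k\to0$ and let $u_k$ be $\ep_k$-harmonic maps of the same degree $d$ which
satisfy \eqref{low}. Then a subsequence converges in $C^1$ to a constant if $d=0$, and
to a rotation if $d=1$.
\end{prop}

\begin{proof}
By Proposition \ref{prop gradient} and Lemma \ref{lem tension}, $(u_k)$ is bounded in
$W^{3,2}$ and $\|\tau_k\|\to0$. Hence a subsequence converges in $C^1$ and in $W^{2,2}$
to a harmonic map of degree $d$, which is balanced by Lemma \ref{lem balance}. By (C),
the limit is constant if $d=0$ and a M\"obius transformation if $d=1$. In the second
case it is a rotation by Lemma \ref{lem Moebius}.
\end{proof}

\section{Rigidity of maps of degree one}\label{sec one}

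A rotation has $|\nabla u|^2\equiv2$. We show that, for small $\ep$, no other
$\ep$-harmonic map of degree one comes close to this bound.

\begin{prop}\label{prop pinch}
Let $0<\ep\leqslant\frac1{25}$ and $K:=2+\frac1{25}$. An $\ep$-harmonic map $u$ of
degree one with $|\nabla u|^2\leqslant K$ is a rotation.
\end{prop}

\begin{proof}
We measure the failure of $u$ to be a rotation by
\[
  Q:=\|h\|^2+\int(\rho-2J),
\]
a sum of two non-negative terms. Since $\int J=4\pi$, we have
$\|J-1\|^2=\int(J^2-J)$, and \eqref{Bochner} becomes
\begin{equation}\label{Q}
  Q=\|\tau\|^2+2\|J-1\|^2 .
\end{equation}
The eigenvalues of $-\Delta$ on $S^2$ are $0,2,6,\dots$, and the eigenspace for $2$ is
spanned by the coordinate functions, with $\int x_ix_j=\frac{4\pi}3\delta_{ij}$. The
function $J-1$ has mean zero. Setting $m:=\int xJ\in\R^3$ and using \eqref{Kato}, we
therefore have
\begin{equation}\label{Poincare}
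  \|J-1\|^2\leqslant\frac16\|\nabla J\|^2+\frac3{4\pi}|m|^2
  \leqslant\frac K6\,Q+\frac3{4\pi}|m|^2 .
\end{equation}
We estimate $m$ in two ways. First, $J\leqslant K/2$ and $\int x=0$, so
\[
  |m|=\Big|\int x\Big(\frac K2-J\Big)\Big|
  \leqslant\int\Big(\frac K2-J\Big)=2\pi(K-2).
\]
Second, we insert
\[
  |\Delta u|^2=|\tau|^2+4(J-1)^2+(\rho+2J)(\rho-2J)+8J-4
\]
into \eqref{balance}. Since $0\leqslant\rho+2J\leqslant2K$, we obtain from \eqref{Q}
\[
  8|m|\leqslant\|\tau\|^2+4\|J-1\|^2+2K\int(\rho-2J)\leqslant(2+2K)\,Q\leqslant8Q .
\]
Multiplying the two estimates gives $|m|^2\leqslant2\pi(K-2)\,Q$. We combine this with
\eqref{Q}, \eqref{Poincare} and \eqref{tau est} to get
\[
  Q\leqslant\Big(16\ep^2K^2+\frac K3+3(K-2)\Big)Q
  \leqslant(0.11+0.68+0.12)\,Q=0.91\,Q .
\]
Hence $Q=0$, so that $J\equiv1$ by \eqref{Q} and $\rho\equiv2J\equiv2$. Both singular
values of $du$ are then equal to $1$. Thus $u$ is an orientation preserving local
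isometry of $S^2$, that is, a rotation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm one}]
Replacing $u$ by $-u$ if necessary, we need only consider degree one. If the theorem
failed, there would be $\ep_k\to0$ and $\ep_k$-harmonic maps $u_k$ of degree one which
satisfy \eqref{low} and are not rotations. By Proposition \ref{prop close},
$|\nabla u_k|^2\to2$ uniformly along a subsequence. This contradicts Proposition
\ref{prop pinch}.
\end{proof}

\section{The gap theorem in degree zero}\label{sec zero}

\begin{lemma}\label{lem gap}
If $0<\ep\leqslant\frac14$, an $\ep$-harmonic map $u$ with $|\nabla u|\leqslant1$ is
constant.
\end{lemma}

\begin{proof}
By \eqref{tau est} we have $\|\tau\|\leqslant\|h\|$. Hence \eqref{Bochner} gives
$\int\rho\leqslant2\int J^2\leqslant\frac12\int\rho^2\leqslant\frac12\int\rho$, and so
$\rho\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm zero}]
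If the theorem failed, there would be $\ep_k\to0$ and non-constant $\ep_k$-harmonic maps
$u_k$ of degree zero satisfying \eqref{low}. By Proposition \ref{prop close},
$|\nabla u_k|\to0$ uniformly along a subsequence. This contradicts Lemma \ref{lem gap}.
\end{proof}

\end{document}
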